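\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof of smooth rigidity for center foliations with uniformly bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Var\~ao proved that a conservative partially hyperbolic diffeomorphism of the 3-torus, homotopic to a linear Anosov automorphism, is $C^\infty$ conjugate to it exactly when the center foliation has uniformly bounded density. The known proofs reduce this to rigidity theorems for periodic data. We give a direct proof that uses none of those theorems. Averaging along the linear center flow shows that the conjugacy preserves volume. One lemma, applied twice, shows that two coordinates of the conjugacy are smooth, and the third is found by solving a linear equation in Fourier series.
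\end{abstract}

\section{Introduction}

When a dynamical system is topologically modelled on an algebraic one, it is natural to ask what forces the two to agree smoothly. For Anosov diffeomorphisms the classical answers are given in terms of eigenvalues at periodic points. For partially hyperbolic diffeomorphisms one can look instead at the way volume disintegrates along the center foliation. This disintegration is often atomic \cite{RW}, and regularity is a strong restriction. Avila, Viana and Wilkinson \cite{AVW} showed that a conservative perturbation of the time-one map of the geodesic flow of a negatively curved surface embeds in a smooth flow as soon as its center foliation is absolutely continuous.

We consider partially hyperbolic diffeomorphisms of $\T^3$ homotopic to a linear Anosov automorphism. In this class even a $C^1$ center foliation does not give a $C^1$ conjugacy \cite{V1}. The right hypothesis is the Uniform Bounded Density (UBD) property of Micena and Tahzibi \cite{MT1}, which asks for bounds on the conditional densities that do not depend on the length of the foliated box. Var\~ao \cite{V2} proved that it characterizes $C^\infty$ conjugacy to the linear model, and Micena and Tahzibi \cite{MT2} later gave a second proof.

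Both proofs begin by showing that the diffeomorphism is Anosov and has the center exponent of its linearization. Var\~ao does so by building limit measures on center leaves, while Micena and Tahzibi combine a distortion estimate with entropy along the center foliation. Both then call on three substantial theorems: Gogolev's characterization of absolute continuity of the weak unstable foliation \cite{G1}, $C^1$ rigidity of periodic data \cite{GG,V1}, and Gogolev's bootstrap from $C^1$ to $C^\infty$ \cite{G2}. The last two now have far-reaching generalizations \cite{KSW,Wang}.

The proof given here needs none of these theorems, and it uses neither entropy nor the regularity of holonomies. Its inputs are the topological description of the class and standard facts on Anosov diffeomorphisms, all stated in \S\ref{sec:prelim}. We write the semi-conjugacy $h$ in an eigenbasis of the linear map as $(h_s,h_c,h_u)$ and show that each coordinate is $C^\infty$, with no intermediate $C^1$ conjugacy. There are four steps.
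\begin{enumerate}
\item The UBD property makes the center derivative grow at the rate of the linear map.
\item The correct center rate makes $h_c$ smooth. The same lemma says that the correct stable rate makes $h_s$ smooth.
\item The image of volume under $h$ is invariant, up to a bounded factor, under an irrational linear flow. It is therefore Lebesgue measure, and this gives the correct stable rate.
\item Once $h_s$ and $h_c$ are smooth, preservation of volume is a linear equation for $h_u$, whose solution is smooth.
\end{enumerate}

Several ideas are borrowed. The first step joins the distortion estimate of \cite[\S4]{MT2} to the use of quasi-isometry in \cite{V2}. In the second, the combination of the theorems of Liv\v sic and Journ\'e follows the two-dimensional theory of de la Llave, Marco and Moriy\'on (see \cite{L}), and the rescaled limit is the usual construction of non-stationary linearizations. The link between center eigenvalues and preservation of the strong unstable foliation, through density of center leaves, comes from \cite{GG} and \cite{GS}. Finishing with a Diophantine equation along the strong unstable direction is Gogolev's idea \cite{G2}. What we add is the averaging argument of the third step, the single short lemma of the second, and the use of volume to write down the last equation directly.

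Throughout, \emph{conservative} means preserving a probability $m$ with positive $C^\infty$ density. Neither ergodicity nor closeness to the linear map is assumed.

\begin{thm}[Var\~ao \cite{V2}]\label{main}
Let $f$ be a $C^\infty$ conservative partially hyperbolic diffeomorphism of $\T^3$, homotopic to a linear Anosov automorphism $A$. Then $f$ is $C^\infty$ conjugate to $A$ if and only if its center foliation has the UBD property.
\end{thm}

\textit{Structure of the paper:} Section \ref{sec:prelim} contains the definitions, the quoted results and two elementary estimates. Section \ref{sec:proof} proves the theorem, with one lemma for each of the four steps.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}
A diffeomorphism $f$ of $\T^3$ is \emph{partially hyperbolic} if there is an invariant splitting $E^s\oplus E^c\oplus E^u$ into line bundles such that, for some Riemannian metric and at every point,
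\[
\|Df|E^s\|<\|Df|E^c\|<\|Df|E^u\|,\qquad \|Df|E^s\|<1<\|Df|E^u\|.
\]
\end{defn}

This includes the maps of \cite{V2}, where the norms are also compared at different points. For smooth $f$ the three bundles are H\"older continuous \cite{P}. From now on norms and lengths are Euclidean, and $|I|$ is the length of an arc $I$. We use the same symbol for a bundle, foliation or measure on $\T^3$ and for its lift to $\R^3$. \emph{Periodic} functions are $\Z^3$-periodic, and $\Leb$ is Lebesgue measure. We write $a\asymp b$ if $a/b$ lies between two positive constants independent of the point and of the time $n\ge0$.

The following facts hold in the whole class, with no assumption on measures. Item (a) is due to Franks and Manning \cite{Fr,Ma}. For (b) and (c) see \cite{BBI,Ha,U}, and \cite{Po} for our pointwise definition; they are collected in \cite[\S2.2]{TZ}.

\begin{thm}\label{structure}
Let $f$ be a partially hyperbolic diffeomorphism of $\T^3$ homotopic to a linear Anosov automorphism $A$, and let $F$ be a lift of $f$ to $\R^3$.
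\begin{itemize}
\item[(a)] There is a unique continuous $H:\R^3\to\R^3$ with $H-\Id$ periodic and $H\circ F=A\circ H$. If $f$ is Anosov, the induced map $h$ of $\T^3$ is a homeomorphism, and it takes stable and unstable leaves of $f$ onto those of $A$.
\item[(b)] $A$ has real eigenvalues $|\lambda_s|<|\lambda_c|<|\lambda_u|$, with eigenvectors $e_s,e_c,e_u$.
\item[(c)] $E^c$ is tangent to an invariant foliation $\F^c$. In $\R^3$, the map $H$ sends each leaf onto a line parallel to $e_c$, and there is $Q$ such that $|I|\le Q|x-y|+Q$ for every center arc $I$ with endpoints $x,y$.
\end{itemize}
\end{thm}

Normalize the eigenvectors by $|\det(e_s,e_c,e_u)|=1$. Let $\ell_s,\ell_c,\ell_u$ be the coordinates in this basis and put $h_\sigma=\ell_\sigma\circ H$. Thus $h_\sigma-\ell_\sigma$ is periodic and $h_\sigma\circ F=\lambda_\sigma h_\sigma$.

\begin{lem}\label{dioph}
There is $c>0$ such that $|\langle k,e_\sigma\rangle|\ge c|k|^{-2}$ for all $k\in\Z^3\setminus\{0\}$ and $\sigma\in\{s,c,u\}$.
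\end{lem}
\begin{proof}
The characteristic polynomial of $A$ does not vanish at $\pm1$, so it is irreducible over $\mathbb Q$. Hence $\det(k,A^Tk,(A^T)^2k)$ is a nonzero integer. Up to sign, it equals the Vandermonde determinant of the eigenvalues times $\langle k,e_s\rangle\langle k,e_c\rangle\langle k,e_u\rangle$. Each of these three factors is $O(|k|)$.
\end{proof}

In particular the linear flows $z\mapsto z+te_\sigma$ on $\T^3$ have dense orbits, and for continuous $\varphi$
\begin{equation}\label{weyl}
\frac1T\int_0^T\varphi(z+te_\sigma)\,dt\longrightarrow\int\varphi\,d\Leb\qquad\text{uniformly in $z$, as }|T|\to\infty .
\end{equation}
By Theorem \ref{structure}(c), it also follows that no center leaf in $\T^3$ is closed.

A \emph{foliated box} is a topologically embedded copy $\mathcal B\subset\T^3$ of $D^2\times[0,1]$ in which each $\{p\}\times[0,1]$ is a center arc, called a \emph{plaque}. Plaques may be arbitrarily long. By Rokhlin's theorem \cite{Ro}, $m|\mathcal B$ has an essentially unique system of conditional probabilities on the plaques. By uniqueness, a homeomorphism carries conditional measures to the conditional measures of the image.

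\begin{defn}[\cite{MT1}]
$\F^c$ has the \emph{UBD property} if there is $K$ such that, in every foliated box, almost every conditional measure of $m$ has density in $[K^{-1},K]$ with respect to normalized length on its plaque.
\end{defn}

The shape of the ends of the boxes is immaterial. Shortening the plaques only renormalizes the conditional measures, which at worst replaces $K$ by $K^2$.

Now let $f$ be a $C^\infty$ Anosov diffeomorphism of $\T^3$, and let $\W$ be its stable or unstable foliation. Near each point $x$, the leaf $\W(x)$ is a graph over a ball of fixed radius in $T_x\W$, with derivatives of every order bounded independently of $x$ \cite{HPS}. We measure derivatives along leaves in these charts. A continuous function is \emph{uniformly $C^\infty$ along $\W$} if its leafwise derivatives of each order $r\ge1$ exist and are bounded. We need three classical facts.

\begin{thm}\label{classical}
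Let $f$ be a $C^\infty$ Anosov diffeomorphism of $\T^3$.
\begin{itemize}
\item[(a)] \emph{(Liv\v sic \cite[Theorem 19.2.1]{KH})} A H\"older function whose sum over every periodic orbit is zero has the form $b-b\circ f$ with $b$ continuous.
\item[(b)] \emph{(Volume lemma \cite[Lemma 4.7]{B})} For each small $\varepsilon>0$, the set
\[
B^f_n(x,\varepsilon)=\{y: d(f^jx,f^jy)\le\varepsilon\text{ for }0\le j<n\}
\]
has volume $\asymp 1/\mathcal J_n(x)$, where $\mathcal J_n$ is the Jacobian of $f^n$ on the unstable bundle.
\item[(c)] \emph{(Journ\'e \cite{J})} A function that is uniformly $C^\infty$ along both the stable and the unstable foliation is $C^\infty$.
\end{itemize}
\end{thm}

The last ingredient is a standard consequence of the chain rule.

\begin{lem}\label{chain}
Let $G$ be a lift of a $C^\infty$ Anosov diffeomorphism of $\T^3$, with stable foliation $\W$. Suppose that $\|DG^n|T\W\|\le C\theta^n$ for all $n\ge0$, where $\theta<1$. Then for each $r\ge1$ the derivatives of order $r$ of $G^n:\R^3\to\R^3$ along $\W$ are bounded by $C_r\theta^n$.
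\end{lem}
\begin{proof}
Fix $x$. Let $G_j$ be $G$ read in the charts at $G^jx$ and $G^{j+1}x$, and let $u_n=G_{n-1}\circ\dots\circ G_0$. Since the charts have bounded derivatives, it suffices to show that $D^ru_n=O(\theta^n)$ at the origin, uniformly in $x$. For $r=1$ this is the hypothesis. For $r\ge2$ we have $D^ru_0=0$ and
\[
D^ru_{n+1}=DG_n\cdot D^ru_n+R_n ,
\]
where each term of $R_n$ is a derivative of $G_n$ applied to at least two factors $D^iu_n$ with $1\le i<r$. By induction on $r$, $R_n=O(\theta^{2n})$. Therefore
\[
\|D^ru_n\|\le\sum_{j<n}\|DG_{n-1}\cdots DG_{j+1}\|\,\|R_j\|=O\Big(\sum_{j<n}\theta^{n-1-j}\theta^{2j}\Big)=O(\theta^n).\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
Assume that $\F^c$ has the UBD property. We show that $h$ is a $C^\infty$ diffeomorphism. Replacing $F$ by $F^2$ or $F^{-2}$ changes neither $\F^c$ nor $H$, so we may suppose that
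\[
0<\lambda_s<1<\lambda_c<\lambda_u,\qquad \lambda_s\lambda_c\lambda_u=1 .
\]

\begin{lem}\label{center}
$\|Df^n|E^c\|\asymp\lambda_c^n$.
\end{lem}
\begin{proof}
Write $J_n=\|Df^n|E^c\|$ and let $I$ be a compact center arc. Since center leaves are not closed, the center arcs of length $|I|$ issuing from a small transverse disc around an endpoint of $I$ form a foliated box $\mathcal B$. The map $f^n$ preserves $m$, so it carries the conditional measures of $\mathcal B$ to those of the box $f^n\mathcal B$. If $\rho$ and $\rho_n$ are their densities and $I_x$ is the plaque through $x$, this means that
\[
\frac{\rho(x)}{|I_x|}=\frac{\rho_n(f^nx)\,J_n(x)}{|f^nI_x|}\qquad\text{for almost every }x\in\mathcal B .
\]
By the UBD property,
\begin{equation}\label{distortion}
K^{-2}\le J_n(x)\,\frac{|I_x|}{|f^nI_x|}\le K^2 .
\end{equation}
The middle term is continuous in $x$, so \eqref{distortion} holds on all of $\mathcal B$, and in particular on $I$.

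For a center arc $I\subset\R^3$ with endpoints $y,y'$, put $\Delta(I)=|h_c(y)-h_c(y')|$. By Theorem \ref{structure}(c) and the boundedness of $H-\Id$, there is $R$ such that $|I|\asymp\Delta(I)$ whenever $\Delta(I)\ge R$. Every point $x$ lies on such an arc, and $\Delta(F^nI)=\lambda_c^n\Delta(I)\ge R$. Hence \eqref{distortion} gives $J_n(x)\asymp|F^nI|/|I|\asymp\lambda_c^n$.
\end{proof}

Thus $f$ is Anosov, with stable foliation $\F^s$ tangent to $E^s$ and unstable foliation $\F^{cu}$ tangent to $E^c\oplus E^u$. By Theorem \ref{structure}(a), $H$ is a homeomorphism, $h_c$ is constant on the leaves of $\F^s$, and $h_s$ is constant on the leaves of $\F^{cu}$.

\begin{lem}\label{coordinate}
Let $\sigma\in\{s,c\}$ and suppose that $\|Df^n|E^\sigma\|\asymp\lambda_\sigma^n$. Then $h_\sigma$ is $C^\infty$, and at every point the kernel of $dh_\sigma$ is the sum of the two bundles other than $E^\sigma$.
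\end{lem}
\begin{proof}
Set
\[
(G,L,\theta,\W,P)=
\begin{cases}
(F,\ A,\ \lambda_s,\ \F^s,\ \R e_s)&\text{if }\sigma=s,\\
(F^{-1},\ A^{-1},\ \lambda_c^{-1},\ \F^{cu},\ \R e_c\oplus\R e_u)&\text{if }\sigma=c.
\end{cases}
\]
In both cases $H\circ G=L\circ H$, $Le_\sigma=\theta e_\sigma$, $\theta<1$, and $H$ maps the leaves of $\W$ onto the translates of $P$. Moreover
\begin{equation}\label{rate}
\|DG^n|T\W\|\le C\theta^n ,
\end{equation}
where for $\sigma=c$ we use that $G$ contracts $E^u$ more than $E^c$.

Orient $E^\sigma$ in the direction of increasing $h_\sigma$; this orientation is periodic and $G$-invariant. Let $\omega_0$ be the one-form that equals $1$ on the positive unit vector of $E^\sigma$ and vanishes on the other two bundles. Then $G^*\omega_0=J\omega_0$ with $J=\|DG|E^\sigma\|$. The H\"older function $\log(J/\theta)$ has bounded Birkhoff sums, so it sums to zero over periodic orbits. By Liv\v sic's theorem it equals $b-b\circ G$ with $b$ continuous and periodic. The continuous periodic form $\omega=e^b\omega_0$ then satisfies
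\[
G^*\omega=\theta\omega .
\]

\emph{The form $\omega$ has smooth primitives on the leaves of $\W$.} For $y\in\W(x)$ define
\[
\Phi_n(x,y)=\theta^{-n}\,\omega_{G^nx}(G^ny-G^nx).
\]
Differentiating in $y$ along a vector $v\in T_y\W$ gives
\[
d_y\Phi_n(v)-\omega_y(v)=\theta^{-n}\,(\omega_{G^nx}-\omega_{G^ny})(DG^nv).
\]
By \eqref{rate} and the uniform continuity of $\omega$, this tends to $0$, uniformly for $|v|\le1$ and $y$ within bounded leaf distance of $x$. So $\Phi_n(x,y)$ converges, with the same uniformity, to
\[
\Phi(x,y)=\int_x^y\omega ,
\]
the integral being taken along any path in the leaf. By Lemma \ref{chain}, the leafwise derivatives of $\Phi_n(x,\cdot)$ of each order $r\ge1$ are bounded independently of $n$ and $x$. By Arzel\`a--Ascoli, $\Phi(x,\cdot)$ is $C^\infty$ on $\W(x)$ with the same bounds.

\emph{The primitive is a multiple of $h_\sigma$.} For $z\in\R^3$ and $v\in P$ let
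\[
a(z,v)=\Phi\big(H^{-1}(z),H^{-1}(z+v)\big).
\]
This function is periodic in $z$. It is continuous, as a locally uniform limit of continuous functions, and it satisfies
\begin{equation}\label{cocycle}
a(z,v+v')=a(z,v)+a(z+v,v'),\qquad a(Lz,Lv)=\theta\,a(z,v).
\end{equation}
Write $e=e_\sigma$. By the first identity,
\[
\int_0^Ta(z+te,e)\,dt=\int_T^{T+1}a(z,te)\,dt-\int_0^1a(z,te)\,dt=a(z,Te)+O(1).
\]
So by \eqref{weyl}, $a(z,Te)/T$ tends to a constant $\kappa$ as $|T|\to\infty$, uniformly in $z$. The second identity now gives
\[
a(z,te)=\lim_{n\to\infty}\theta^n\,a(L^{-n}z,\theta^{-n}te)=\kappa t .
\]
Expanding $a(z,te+v)$ in both orders, we find $a(z+te,v)=a(z,v)$. Lines parallel to $e$ are dense in $\T^3$, so $a$ does not depend on $z$. By \eqref{cocycle} it is then a linear function on $P$ with $a\circ L=\theta a$. As $\theta$ is a simple eigenvalue of $L$, this forces $a(z,v)=\kappa\,\ell_\sigma(v)$, that is,
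\[
\Phi(x,y)=\kappa\,\big(h_\sigma(y)-h_\sigma(x)\big).
\]
Here $\kappa\ne0$, because $\omega$ does not vanish on $E^\sigma\subset T\W$.

Thus $h_\sigma$ is uniformly $C^\infty$ along $\W$, which is one of $\F^s$ and $\F^{cu}$, and it is constant along the other. By Journ\'e's theorem, applied to $h_\sigma-\ell_\sigma$, it is $C^\infty$. Finally $\kappa\,dh_\sigma=\omega$, since the two forms agree along both foliations.
\end{proof}

By Lemmas \ref{center} and \ref{coordinate}, $h_c$ is smooth, and $|dh_c|$ is bounded away from $0$ and $\infty$ on unit center vectors. We now use the UBD property a second time.

\begin{lem}\label{volume}
$h_*m=\Leb$, and $\|Df^n|E^s\|\asymp\lambda_s^n$.
\end{lem}
\begin{proof}
Let $\mu=h_*m$. Fix $t\in\R$ and $z\in\T^3$. For small $\delta$ the parallelepiped
\[
\Pi=\{z+\alpha e_s+\beta e_u+\tau e_c:\ |\alpha|,|\beta|\le\delta,\ |\tau|\le|t|+1\}
\]
is embedded in $\T^3$, and $h^{-1}\Pi$ is a foliated box. By the UBD property and the bounds on $dh_c$, the conditional measures of $\mu$ on the $e_c$-segments of $\Pi$ have densities in $[K_1^{-1},K_1]$ with respect to normalized length. The constant $K_1$ does not depend on $\Pi$.

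If $E$ is a Borel subset of the neighborhood $\Pi\cap\{|\tau|\le1\}$ of $z$, then $E$ and $E-te_c$ meet each segment in sets of equal length. Hence
\[
\mu(E)\le K_1^2\,\mu(E-te_c).
\]
Finitely many such neighborhoods cover $\T^3$, so by additivity this holds for every Borel set $E$. Consequently, for continuous $\varphi\ge0$ and all $t$,
\[
\int\varphi\,d\mu\le K_1^2\int\varphi(z+te_c)\,d\mu(z).
\]
Averaging over $t\in[0,T]$ and using \eqref{weyl}, we get $\mu\le K_1^2\,\Leb$. Since $\mu$ is an $A$-invariant probability and $\Leb$ is ergodic for $A$, we conclude that $\mu=\Leb$.

By uniform continuity of $h$ and $h^{-1}$, for small $\varepsilon$ there are small $\varepsilon_1,\varepsilon_2>0$ with
\[
B^A_n(hx,\varepsilon_1)\subset h\big(B^f_n(x,\varepsilon)\big)\subset B^A_n(hx,\varepsilon_2)
\]
for all $x$ and $n$. The volume lemma for $f$ and for $A$ therefore gives
\[
|\det(Df^n|E^c\oplus E^u)|\asymp(\lambda_c\lambda_u)^n=\lambda_s^{-n}.
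\]
As $f$ preserves $m$, we have $|\det Df^n|\asymp1$. The angles between the bundles are bounded below, so $\|Df^n|E^s\|\asymp\lambda_s^n$.
\end{proof}

Lemma \ref{coordinate} now applies with $\sigma=s$. So $h_s$ is also smooth, and $dh_s$ and $dh_c$ are everywhere independent. Only $h_u$ remains.

\begin{lem}\label{last}
$H$ is a $C^\infty$ diffeomorphism.
\end{lem}
\begin{proof}
Near any point, complete $p=(h_s,h_c)$ to smooth coordinates $(p,\tau)$ on a cube in which $m=dp\,d\tau$. To do so, take any third coordinate and integrate the density of $m$ with respect to it. With the coordinates $(\ell_s,\ell_c,\ell_u)$ in the target, $H$ reads
\[
(p,\tau)\mapsto\big(p,h_u(p,\tau)\big).
\]
Since $H$ is injective, $h_u$ is strictly monotone in $\tau$, and we may take it increasing. Since $H_*m=\Leb$, for every square $S$ and all $\tau<\tau'$,
\[
\int_S\big(h_u(p,\tau')-h_u(p,\tau)\big)\,dp=\int_S(\tau'-\tau)\,dp .
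\]
By continuity, $h_u(p,\tau')-h_u(p,\tau)=\tau'-\tau$. In other words, the flow
\[
\phi_t(x)=H^{-1}\big(H(x)+te_u\big)
\]
is locally translation in $\tau$. It is therefore generated by a $C^\infty$ periodic vector field $V$, with $Vh_s=Vh_c=0$ and $Vh_u=1$.

Next we straighten the orbits of $V$. Take $T>2\sup|h_u-\ell_u|$ and put
\[
g=\frac1T\int_0^T\ell_u\circ\phi_t\,dt,\qquad \Psi=h_se_s+h_ce_c+g\,e_u .
\]
The function $g$ is smooth and $g-\ell_u$ is periodic. Because $h_u\circ\phi_T-h_u=T$,
\[
Vg=\frac{\ell_u\circ\phi_T-\ell_u}{T}>0 .
\]
Since $V$ spans $\ker dh_s\cap\ker dh_c$, the map $\Psi$ is a local diffeomorphism, and $D\Psi\cdot V=(Vg)\,e_u$. It induces a covering of $\T^3$ homotopic to the identity, so it is a $C^\infty$ diffeomorphism.

We have $H\circ\Psi^{-1}=\Id+w\,e_u$, where $w=(h_u-g)\circ\Psi^{-1}$ is continuous and periodic. The derivative of $w$ in the constant direction $e_u$ exists and equals the smooth periodic function
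\[
\psi=\frac{1-Vg}{Vg}\circ\Psi^{-1}.
\]
Hence the Fourier coefficients satisfy $2\pi i\langle k,e_u\rangle\,\widehat w(k)=\widehat\psi(k)$. By Lemma \ref{dioph}, $|\widehat w(k)|\le C|k|^2|\widehat\psi(k)|$ for $k\neq0$, and this decays faster than any power of $|k|$. So $w$ is $C^\infty$. The Jacobian of $\Id+w\,e_u$ is $1+\psi>0$, and therefore the homeomorphism $H$ is a $C^\infty$ diffeomorphism.
\end{proof}

This proves that the UBD property implies smooth conjugacy. Conversely, suppose that $\chi\circ f=A\circ\chi$ for a $C^\infty$ diffeomorphism $\chi$. A dominated splitting into three line bundles is unique, so $\chi$ takes center leaves to lines parallel to $e_c$. The measure $\chi_*m$ has a density bounded away from $0$ and $\infty$. By Fubini's theorem, its conditional measures in any box foliated by $e_c$-segments are comparable to normalized length, with a constant independent of the box. As $\chi$ distorts lengths by a bounded factor, $\F^c$ has the UBD property.
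\end{proof}

\begin{rem}
The UBD property enters the proof twice, through two different symmetries of the linear model. In Lemma \ref{center} it is compared with the action of $A$, and it fixes the center rate. In Lemma \ref{volume} it is compared with translation along $e_c$, and it fixes the measure. The second use is what replaces the appeal to \cite{G1} in the earlier proofs. Lemma \ref{coordinate} does not involve the invariant volume at all.
\end{rem}

\end{document}
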